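\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{On the ordered Ramsey number of powers of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\vol}{vol}
\newcommand{\subs}{\subseteq}

\begin{document}

\maketitle

\begin{abstract}
The $t$-th power $P_n^t$ of the monotone path is the ordered graph on $\{1,\dots,n\}$ in which two vertices are adjacent if they differ by at most $t$. Balko, Cibulka, Kr\'al and Kyn\v{c}l asked how fast its ordered Ramsey number grows when $t$ is fixed. The answer was known to lie between $\Omega(n^2)$ and $n^{4+o(1)}$ for two colors, and between $\Omega(n^q)$ and $n^{O(q\log q)}$ for $q$ colors. We determine the exponent: the $q$-color ordered Ramsey number of $P_n^t$ is $n^{q+o(1)}$ for all fixed $q$ and $t$. The upper bound applies to every ordered graph of bounded bandwidth. The proof adapts a density-increment argument that Kor\'andi, Tardos, Tomon and Weidert introduced for ordered forests.
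\end{abstract}

\section{Introduction}

An \emph{ordered graph} is a graph whose vertices are listed in a fixed linear order. A \emph{copy} of $G$ in another ordered graph is a subgraph that is isomorphic to $G$ through an order-preserving bijection. The \emph{ordered Ramsey number} $R_<(G_1,\dots,G_q)$ is the least $N$ such that, however the edges of the complete graph on $\{1,\dots,N\}$ are colored with $1,\dots,q$, some color $c$ contains a copy of $G_c$. When all the $G_c$ equal $G$, we write $R_<(G;q)$. These numbers were first investigated in general by Balko, Cibulka, Kr\'al and Kyn\v{c}l \cite{BCKK} and by Conlon, Fox, Lee and Sudakov \cite{CFLS}. See \cite{B} for a survey.

\medskip
An unordered graph of bounded degree has linear Ramsey number \cite{CRST}. In the ordered setting, even a matching can have superpolynomial Ramsey number \cite{BCKK,CFLS}. Polynomial bounds do hold if the graph has bounded degeneracy and its vertices can be cut into a bounded number of independent intervals \cite{BCKK,CFLS,BG}. This condition, however, excludes the oldest example in the subject, the monotone path $P_n$ with edges $12,23,\dots,(n-1)n$. For paths, the argument of Erd\H{o}s and Szekeres \cite{ES} gives the exact value
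\begin{equation}\label{eq:ES}
R_<(P_{n_1},\dots,P_{n_q})=(n_1-1)\cdots(n_q-1)+1.
\end{equation}
For the lower bound, one orders a grid with sides $n_1-1,\dots,n_q-1$ lexicographically and colors each pair by the first coordinate in which its points differ.

We are interested in how far \eqref{eq:ES} extends to graphs all of whose edges are short. The \emph{bandwidth} of an ordered graph is the largest difference between the positions of two adjacent vertices. Every $n$-vertex ordered graph of bandwidth at most $t$ is contained in $P_n^t$, the graph on $\{1,\dots,n\}$ that joins $i$ and $j$ whenever $1\le|i-j|\le t$. So this is the case to understand.

\begin{problem}[Balko--Cibulka--Kr\'al--Kyn\v{c}l \cite{BCKK}]\label{prob:main}
Determine the growth rate of $R_<(P_n^t;2)$ for fixed $t$.
\end{problem}

As $P_n^t$ contains $P_n$, equation \eqref{eq:ES} gives $R_<(P_n^t;q)>(n-1)^q$. The first upper bound for two colors was $O_t(n^{128t})$, proved in \cite{BCKK}. Mubayi \cite{M} lowered it to $O(n^{19.5})$ for $t=2$ and applied this to hypergraph Ramsey numbers. Gishboliner, Jin and Sudakov \cite{GJS} obtained $O_t(n^{4t-2})$ for all $t$, and asked whether the exponent can be made independent of $t$. Gir\~ao, Janzer and Janzer \cite{GJJ} showed that it can. Their estimates
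\begin{equation}\label{eq:GJJ}
R_<(P_n^t;2)\le n^{4+o(1)}\qquad\text{and}\qquad R_<(P_n^t;q)\le O_{q,t}\big(n^{O(q\log q)}\big)
\end{equation}
are the best that we know of.

\medskip
It is worth seeing why the proof of \eqref{eq:ES} does not simply carry over. That proof assigns to each vertex the lengths of the longest monochromatic paths ending in it, and observes that no two vertices receive the same vector. A power of a path ends in a clique, so for $t\ge2$ the lengths are attached to cliques. One vertex may lie in many cliques with unrelated lengths. Moreover, selecting the cliques of one color that have a given length tends to break up the cliques of the other colors.

We show that these obstacles have no effect on the exponent.

\begin{theorem}\label{thm:main}
For all fixed integers $q\ge2$ and $t\ge1$, we have $R_<(P_n^t;q)=n^{q+o(1)}$.
\end{theorem}

In particular, the exponent in Problem~\ref{prob:main} is $2$ for every $t$, and both bounds in \eqref{eq:GJJ} are improved to the correct power of $n$. The upper bound that we prove is $n^q2^{O(\log^{\gamma}n)}$ with $\gamma=1-1/(2q+2)$, and it allows paths of different lengths in different colors (see Theorem~\ref{thm:explicit}). We do not prove the stronger estimate $O_{q,t}(n^q)$.

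The plan of the proof comes from the work of Kor\'andi, Tardos, Tomon and Weidert \cite{KTTW} on the Tur\'an number of ordered forests. They pass to a matrix that has no denser submatrix, and cut it into consecutive blocks of rows. If two blocks can use the same column, then two partial embeddings can be glued there. Otherwise the blocks use disjoint sets of columns, so one of these sets is small and yields a denser submatrix. We run this argument with vectors of path lengths in place of columns, so the density of a vertex set is measured against the range of lengths that occur in it. Extending a power of a path through a complete bipartite graph between two cliques is a standard step, also used in \cite{GJS,GJJ}. We find these bipartite graphs by dependent random choice \cite{FS}.

Section~\ref{sec:sparse} treats vertex sets that admit no density increment. In Section~\ref{sec:reduce} we derive the general bound from this case, and Section~\ref{sec:remarks} collects consequences and open questions. The only outside result that the upper bound relies on is the classical fact that every $q$-coloring of the complete graph on $q^{qs}$ vertices contains a monochromatic $K_s$.

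\medskip
\noindent{\bf Notation.} Logarithms have base $2$, and $[n]=\{1,\dots,n\}$. For vertex sets $X$ and $Y$, we write $X<Y$ if every element of $X$ precedes every element of $Y$. A \emph{box} is a product $B=I_1\times\dots\times I_q$ of nonempty finite intervals of integers, and $\vol(B)=|I_1|\cdots|I_q|$. The color $c$ is \emph{active} in $B$ if $|I_c|\ge2$.

\section{The special case of sparse sets}\label{sec:sparse}

Fix integers $q\ge2$, $t\ge1$ and $n_1,\dots,n_q\ge2$. Fix also a $q$-coloring of the edges of the complete graph on $[N]$ in which no color $c$ contains a copy of $P_{n_c}^t$.

A \emph{$c$-clique} is a set of exactly $t$ vertices all of whose pairs have color $c$. The \emph{label} $\ell_c(A)$ of a $c$-clique $A$ is the largest $m\ge t$ such that $A$ consists of the last $t$ vertices of a copy of $P_m^t$ in color $c$. Thus $\ell_c(A)\in[n_c]$. We need just one property of labels.

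\begin{lemma}\label{lem:glue}
Let $A<A'$ be $c$-cliques such that all edges between them have color $c$. Then $\ell_c(A')>\ell_c(A)$.
\end{lemma}

\begin{proof}
Append $A'$ to a longest copy of some $P_m^t$ in color $c$ that ends in $A$. The $t$ predecessors of each new vertex lie in $A\cup A'$, so the result is a copy of $P_{m+t}^t$ in color $c$.
\end{proof}

Individual cliques are too fragile for our purposes, so we work with sets that keep their cliques after most of their vertices are deleted. Let $m$ be a real number. A nonempty vertex set $Q$ is \emph{$c$-rich above $m$} if every subset of $Q$ with at least $\sqrt{|Q|}$ elements contains a $c$-clique with label greater than $m$. It is \emph{$c$-rich below $m$} if every such subset contains a $c$-clique with label less than $m$.

\begin{lemma}\label{lem:density}
Let $Q<Q'$ be sets of at least $M\ge16$ vertices each. If $Q$ is $c$-rich above $m$ and $Q'$ is $c$-rich below $m$, then fewer than $M^{-1/(8t)}|Q||Q'|$ edges between them have color $c$.
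\end{lemma}

\begin{proof}
Suppose not. Name the two sets $S$ and $S'$ so that $y=|S|$ is at most $y'=|S'|$. Choose $2t$ vertices of $S'$ independently and uniformly, and let $W$ be the set of their common neighbors in $S$ in color $c$. By convexity, the expected size of $W$ is at least $M^{-1/4}y\ge y^{3/4}$.

Call a $t$-subset of $S$ \emph{bad} if it has fewer than $\sqrt{y'}$ common neighbors in $S'$ in color $c$. A bad set is contained in $W$ with probability less than $(y')^{-t}\le y^{-t}$, so the expected number of bad subsets of $W$ is less than $1$. Deleting a vertex from each of them, we obtain for some outcome a set of at least $y^{3/4}-1\ge\sqrt y$ vertices of $S$ with no bad subset.

Apply the richness of $S$ to this set. The resulting $c$-clique is not bad, so we may apply the richness of $S'$ to its common neighborhood. This gives $c$-cliques $A\subs Q$ and $A'\subs Q'$, completely joined in color $c$, with $\ell_c(A)>m>\ell_c(A')$. This contradicts Lemma~\ref{lem:glue}.
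\end{proof}

We can now say what it means for the labels in a vertex set to stay in a given range. A set $Z$ is \emph{$M$-confined to the interval $I$ in color $c$} if no subset of $Z$ with at least $M$ elements is $c$-rich above $\max I$ or $c$-rich below $\min I$. It is \emph{$M$-confined to the box} $I_1\times\dots\times I_q$ if it is $M$-confined to $I_c$ in color $c$ for every $c$. Confinement is preserved when we pass to a subset, enlarge the box, or increase $M$.

The next lemma shows that the colors that are not active cannot fill a large set on their own.

\begin{lemma}\label{lem:inactive}
Let $M\ge q^{2qt}$, and let $Z$ be $M$-confined to a box $B$. Then every set of at least $M^{4^q}$ vertices of $Z$ spans an edge whose color is active in $B$. In particular, if $\vol(B)=1$, then $|Z|<M^{4^q}$.
\end{lemma}

\begin{proof}
Let $W\subs Z$ have at least $M^{4^q}$ elements, and let $c$ be a color whose side of $B$ is a single point $\{m\}$. As $W$ is not $c$-rich above $m$, it has a subset of size at least $\sqrt{|W|}$ in which no $c$-clique has label greater than $m$. This subset is not $c$-rich below $m$, so after taking one more square root we reach a set in which every $c$-clique has label exactly $m$.

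Do this for each color that is not active. We take at most $2q$ square roots, so all sets that arise have at least $M$ elements. The final set contains a monochromatic $K_{2t}$. Its two halves have different labels by Lemma~\ref{lem:glue}, so its color is active.
\end{proof}

Let $k$ be a positive integer. We call a nonempty set $Y$ \emph{$(k,M)$-sparse in the box $B$} if it is $M$-confined to $B$, and
\begin{equation}\label{eq:sparse}
|Y'|\le|Y|\left(\frac{\vol(B')}{\vol(B)}\right)^{1+1/k}
\end{equation}
holds whenever a set $Y'\subs Y$ is $M$-confined to a box $B'\subs B$. From now on, let $\lambda=96q(4^q+1)$.

\begin{lemma}\label{lem:main}
There is a constant $m_0=m_0(q)$ with the following property. Let $k$ and $M$ be positive integers with $M\ge\max(m_0,2^k)$, and put $M'=M^{\lambda tk^2}$. Let $Y$ be $(k,M')$-sparse in a box $B$ that has at least one active color. Suppose that every set of $M^{4^q}$ vertices of $Y$ spans an edge of an active color. Then some $Y'\subs Y$ with $|Y'|\ge|Y|/M'$ is $M'$-confined to a box $B'\subs B$ that has fewer active colors than $B$.
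\end{lemma}

\begin{remark}
Confinement is measured here by $M'$, which is much larger than the parameter $M$ that controls the inactive colors. This is the reason for removing the active colors in separate rounds in Section~\ref{sec:reduce}.
\end{remark}

\begin{proof}
Set
\[
L=M^{4^q},\qquad K=(LM)^{2k},\qquad H=K^{2k},
\]
so that $M'=H^{24qt}$. Since $k\le\log M$, we have $\log H\le4(4^q+1)\log^3M$. We can therefore choose $m_0$ so that
\begin{equation}\label{eq:param}
M\ge16q\qquad\text{and}\qquad M>4(16\log H)^q.
\end{equation}
In this proof, ``confined'' means $M'$-confined. Suppose that the conclusion fails. A single vertex is confined to every box, so $|Y|>M'\ge K$. Cut $Y$ into $K$ nonempty \emph{blocks} of consecutive vertices, each of size at most $2|Y|/K$.

Write $B=I_1\times\dots\times I_q$, and let $\mathcal A$ be the set of active colors. For $c\in\mathcal A$, let $H_c=\min(|I_c|,H)\ge2$. Cut $I_c$ into nonempty intervals $J_{c,1}<\dots<J_{c,H_c}$, each with at most $2|I_c|/H_c$ elements. For $s\in[H_c-1]$, put $m_{c,s}=\max J_{c,s}+1/2$.

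\smallskip
We first attach a range of labels to every vertex. Let $X$ be a block and $c\in\mathcal A$. For $s\in[H_c-1]$, take a maximal family of pairwise disjoint subsets of $X$ that have at least $M'$ elements and are $c$-rich above $m_{c,s}$. Let $U_{c,s}(X)$ be its union. We choose these families in decreasing order of $s$, each extending the previous one, so that $U_{c,s}(X)\supseteq U_{c,s+1}(X)$. Define $D_{c,s}(X)$ in the same way from sets that are $c$-rich below $m_{c,s}$, now in increasing order of $s$, so that $D_{c,s}(X)\subs D_{c,s+1}(X)$. For $v\in X$, let
\[
\alpha_c(v)=\min\{s:v\in D_{c,s}(X)\},\qquad \beta_c(v)=\max\{s:v\in U_{c,s}(X)\},
\]
where $\alpha_c(v)=H_c$ and $\beta_c(v)=0$ if the respective set is empty. For all $1\le a\le b\le H_c$, the set
\begin{equation}\label{eq:conf}
\{v\in X:\ \alpha_c(v)\ge a,\ \beta_c(v)<b\}\ \text{ is confined to }\ J_{c,a}\cup\dots\cup J_{c,b}\ \text{ in color $c$.}
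\end{equation}
Indeed, if $b<H_c$, then this set avoids $U_{c,b}(X)$. By maximality, none of its subsets of size at least $M'$ is $c$-rich above $\max J_{c,b}$. If $b=H_c$, the same holds because $Y$ is confined to $B$. The lower endpoint is handled in the same way, using $D_{c,a-1}(X)$ when $a>1$.

We will sort the vertices of $Y$ into three kinds, and show that there are fewer than $|Y|$ of them in total.

\smallskip
Call $v$ \emph{thin} if $\alpha_c(v)>\beta_c(v)$ for some $c\in\mathcal A$. Every thin vertex belongs to one of the at most $qKH$ sets
\[
T(X,c,a)=\{v\in X:\ \alpha_c(v)\ge a>\beta_c(v)\}\qquad(c\in\mathcal A,\ a\in[H_c]).
\]
By \eqref{eq:conf}, such a set is confined to the box obtained from $B$ by replacing $I_c$ with $J_{c,a}$. If $|I_c|>H$, then \eqref{eq:sparse} bounds its size by $|Y|(2/H)^{1+1/k}$. If $|I_c|\le H$, then $J_{c,a}$ is a single point, so the new box has fewer active colors. As the conclusion fails, the set then has fewer than $|Y|/M'\le|Y|/H^2$ elements. In both cases $|T(X,c,a)|\le4|Y|H^{-1-1/k}$. Since $H^{1/k}=K^2$, the number of thin vertices is at most
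\[
qKH\cdot4|Y|H^{-1-1/k}=\frac{4q|Y|}{K}\le\frac{|Y|}4.
\]

\smallskip
Next, for a block $X$ and a point $s=(s_c)_{c\in\mathcal A}$ of the grid $\prod_{c\in\mathcal A}[H_c-1]$, define
\[
F(X,s)=\{v\in X:\ \alpha_c(v)\le s_c\le\beta_c(v)\text{ for all }c\in\mathcal A\}
=\bigcap_{c\in\mathcal A}\big(U_{c,s_c}(X)\cap D_{c,s_c}(X)\big).
\]
Say that $X$ \emph{uses} $s$ if $|F(X,s)|\ge|X|/(4H^q)$. A vertex is \emph{light} if it lies in some $F(X,s)$ such that $X$ does not use $s$. The grid has at most $H^q$ points, so at most $|Y|/4$ vertices are light.

We claim that every point $s$ is used by fewer than $L$ blocks. Suppose that $X_1<\dots<X_L$ all use $s$, and choose $v_i\in F(X_i,s)$ independently and uniformly. Fix $i<j$ and $c\in\mathcal A$. Apply Lemma~\ref{lem:density} to each pair formed by one of the rich sets making up $U_{c,s_c}(X_i)$ and one of those making up $D_{c,s_c}(X_j)$. As $(M')^{-1/(8t)}=H^{-3q}$, at most $H^{-3q}|X_i||X_j|$ edges between $F(X_i,s)$ and $F(X_j,s)$ have color $c$. Hence $v_iv_j$ has color $c$ with probability at most $16H^{-q}$. We have $H\ge(LM)^2\ge16qL^2$, so a union bound over $i$, $j$ and $c$ gives an outcome in which $v_1,\dots,v_L$ span no edge of an active color. This contradicts our assumption on $Y$ and proves the claim.

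\smallskip
Finally, call a vertex \emph{regular} if it is neither thin nor light. Let $v$ be a regular vertex in the block $X$. For each $c\in\mathcal A$ we have $1\le\alpha_c(v)\le\beta_c(v)<H_c$. Let $p_c$ be the power of two with
\[
p_c\le\beta_c(v)-\alpha_c(v)+1<2p_c,
\]
and choose a multiple $s_c$ of $p_c$ with $\alpha_c(v)\le s_c\le\beta_c(v)$. We put $v$ in the class $C(X,p,s)$, where $p=(p_c)_{c\in\mathcal A}$ and $s=(s_c)_{c\in\mathcal A}$. Note that $v\in F(X,s)$. As $v$ is not light, $X$ uses $s$.

Let $\nu(p)=\prod_{c\in\mathcal A}(p_c/H_c)$. There are at most $(2\log H)^q$ choices for $p$. Given $p$, there are at most $1/\nu(p)$ choices for $s$. By the claim, each pair $(p,s)$ gives a nonempty class for fewer than $L$ blocks.

Every $v\in C(X,p,s)$ satisfies $\alpha_c(v)\ge s_c-2p_c+2$ and $\beta_c(v)<s_c+2p_c-1$. By \eqref{eq:conf}, the class is confined in color $c$ to a union of at most $4p_c$ consecutive intervals $J_{c,a}$, and this union has at most $8p_c|I_c|/H_c$ elements. So the class is confined to a box $B'\subs B$ with $\vol(B')\le8^q\nu(p)\vol(B)$. It is also contained in a single block. This gives two bounds:
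\[
|C(X,p,s)|\le|Y|\big(8^q\nu(p)\big)^{1+1/k}\qquad\text{and}\qquad|C(X,p,s)|\le\frac{2|Y|}K.
\]
Their geometric mean with weights $k/(k+1)$ and $1/(k+1)$ yields
\[
|C(X,p,s)|\le8^q\nu(p)|Y|\left(\frac2K\right)^{1/(k+1)}\le\frac{2\cdot8^q\nu(p)|Y|}{LM}.
\]
Summing over all classes and using \eqref{eq:param}, we find that the number of regular vertices is at most
\[
\frac{2(16\log H)^q}{M}\,|Y|<\frac{|Y|}2.
\]
Thus fewer than $|Y|$ vertices are thin, light or regular, a contradiction.
\end{proof}

\section{Reduction to the special case}\label{sec:reduce}

Together with \eqref{eq:ES}, the following quantitative statement implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:explicit}
For every $q\ge2$ there is a constant $C=C(q)$ such that the following holds. Let $t,k\ge1$ and $n_1,\dots,n_q\ge2$ be integers, and put $V=n_1\cdots n_q$. Then
\[
R_<(P_{n_1}^t,\dots,P_{n_q}^t)\le V^{1+1/k}\,2^{Ct^{q+1}k^{2q+1}}.
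\]
In particular, for fixed $q$ and $t$ this Ramsey number is at most $V2^{O(\log^{\gamma}V)}$, where $\gamma=1-1/(2q+2)$.
\end{theorem}

\begin{proof}
Consider a coloring of the complete graph on $[N]$, with $N\ge1$, in which no color $c$ contains $P_{n_c}^t$. Choose an integer $C_0=C_0(q)$ with $2^{C_0}\ge\max(m_0,q^{2q})$, and define
\[
M_0=2^{C_0tk},\qquad M_{j+1}=M_j^{\lambda tk^2}.
\]
Each $M_j$ is at least $\max(m_0,2^k,q^{2qt})$, so it can play the role of $M$ in Lemmas~\ref{lem:inactive} and~\ref{lem:main}. The \emph{density} of a vertex set $Z$ in a box $B$ is
\[
\rho(Z,B)=\frac{|Z|}{\vol(B)^{1+1/k}}.
\]

We construct nonempty sets $Z_j$ and boxes $B_j$ such that $Z_j$ is $M_j$-confined to $B_j$. Start with $Z_0=[N]$ and $B_0=[n_1]\times\dots\times[n_q]$. Confinement holds because the label of every $c$-clique lies in $[n_c]$. As long as $B_j$ has an active color, we will find $Z_{j+1}$ and $B_{j+1}$ such that $B_{j+1}$ has fewer active colors than $B_j$ and
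\begin{equation}\label{eq:round}
\rho(Z_{j+1},B_{j+1})\ge\frac{\rho(Z_j,B_j)}{M_{j+1}}.
\end{equation}

Among all pairs $(Y,B)$ such that $Y\subs Z_j$ is $M_{j+1}$-confined to a box $B\subs B_j$, take one of largest density. The pair $(Z_j,B_j)$ is a candidate, so $\rho(Y,B)\ge\rho(Z_j,B_j)$, and in particular $Y$ is nonempty. If $B$ has fewer active colors than $B_j$, we set $(Z_{j+1},B_{j+1})=(Y,B)$.

Otherwise, the two boxes have the same active colors. Lemma~\ref{lem:inactive}, applied to $Z_j$ and $B_j$ with $M=M_j$, shows that every set of $M_j^{4^q}$ vertices of $Y$ spans an edge of one of these colors. Also, $Y$ is $(k,M_{j+1})$-sparse in $B$, since a violation of \eqref{eq:sparse} would be a candidate of larger density. So Lemma~\ref{lem:main} applies with $M=M_j$ and $M'=M_{j+1}$, and we let $Z_{j+1}$ and $B_{j+1}$ be the set and the box that it provides. Then $|Z_{j+1}|\ge|Y|/M_{j+1}$ and $\vol(B_{j+1})\le\vol(B)$, which gives \eqref{eq:round}.

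\smallskip
After $r\le q$ rounds no color is active, so $\vol(B_r)=1$. By \eqref{eq:round} and Lemma~\ref{lem:inactive},
\[
\frac{N}{V^{1+1/k}M_1\cdots M_r}\le\rho(Z_r,B_r)=|Z_r|<M_r^{4^q}.
\]
Hence $N<V^{1+1/k}M_q^{4^q+q}$. Since $\log M_q=C_0\lambda^qt^{q+1}k^{2q+1}$, the first assertion follows. For the second, take $k=\lceil(\log V)^{1/(2q+2)}\rceil$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The constant in Theorem~\ref{thm:explicit} does not depend on $t$. Letting $k$ tend to infinity slowly, we see that $R_<(P_n^t;q)=n^{q+o(1)}$ remains true whenever $t=o\big((\log n)^{1/(q+1)}\big)$. Some restriction is necessary: $P_n^t$ contains $K_{t+1}$ for $n>t$, so its Ramsey number is at least exponential in $t$. We have made no attempt to optimize this range or the exponent $\gamma$.

\medskip
It remains open whether $R_<(P_n^t;q)=O_{q,t}(n^q)$, and our argument does not give this even for $q=2$. The excess $1/k$ in the exponent of \eqref{eq:sparse} pays for two losses in Lemma~\ref{lem:main}. Thin vertices are counted separately in each block, and classes of regular vertices from the same block may be confined to overlapping boxes. A proof of the sharper bound along these lines would have to avoid both. The loss can be avoided when there are two colors and one of the graphs is a fixed clique. In that case the Ramsey number is linear in $n$ \cite{GJS,GJJ}, whereas Theorem~\ref{thm:explicit} gives only $n^{1+o(1)}$.

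One can also ask whether every $q$-edge-colored tournament on $N$ vertices contains a monochromatic $t$-th power of a directed path on $N^{1/q-o(1)}$ vertices. Theorem~\ref{thm:main} confirms this for transitive tournaments. The proof does not extend directly, because Lemma~\ref{lem:glue} uses the order to ensure that the appended clique is disjoint from the path.

\medskip
We end by returning to general graphs of small bandwidth. The upper bound below follows from Theorem~\ref{thm:explicit}, and the matching lower bound from \eqref{eq:ES}.

\begin{corollary}
Fix $q\ge2$ and $t\ge1$. If $G_c$ is an ordered graph on $n_c\ge2$ vertices with bandwidth at most $t$ for each $c\in[q]$, then
\[
R_<(G_1,\dots,G_q)\le(n_1\cdots n_q)^{1+o(1)}
\]
as $n_1\cdots n_q\to\infty$. If, in addition, any two consecutive vertices of each $G_c$ are adjacent, then $R_<(G_1,\dots,G_q)=(n_1\cdots n_q)^{1+o(1)}$.
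\end{corollary}

\end{document}
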